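\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\Gh}{\Gamma_h}
\newcommand{\Gr}{\hat\Gamma_h}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\nn}{\bm{n}}
\newcommand{\nuh}{\bm{\nu}_h}
\newcommand{\PP}{\bm{P}}
\newcommand{\QQ}{\bm{Q}}
\newcommand{\EE}{\bm{E}}
\newcommand{\Vh}{\bm{V}_h}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\en}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title{Tensor Surface Finite Elements beyond the Geometric Order of Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Abstract.}
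Finite elements on an interpolated surface of degree $k$ carry a geometric error of order $k+1$. We show that this limit is caused by interpolation, and that it can be exceeded at the same degree by moving the nodes. No symmetry of the simplicial mesh is needed. On every smooth closed surface, a local shift makes the error in eigenvalues and smooth functionals as small as the square of the energy error bound, for tensor fields of any rank. This gives the order $2k$, or $2k-1$ for tensors if only the normal of the discrete surface is used. A second shift improves the distance between the surfaces itself, to order $k+2$ for strictly convex surfaces and $k\geq2$, and to order $4k/3-O(1)$ for generic surfaces. On these surfaces, a geometry of lower degree than the solution suffices for optimal convergence.

\section{Introduction}

Let $\G\subset\R^{d+1}$, $1\leq d\leq3$, be a smooth, closed and connected hypersurface. Our model problem asks for the tangential tensor field $u$ of rank $n\geq0$ that satisfies
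\begin{equation*}
  -\Delta u+u=f\quad\text{on }\G,
\end{equation*}
where $\Delta$ is the connection Laplacian and $f$ is tangential. In terms of the covariant derivative $\nabla$, its weak form is
\begin{equation}\label{eq:cont}
  (\nabla u,\nabla v)+(u,v)=(f,v)\quad\text{for all tangential }v\in H^1(\G).
\end{equation}
We also study the eigenvalues $\lambda_1\leq\lambda_2\leq\dots$ of $-\Delta+1$. Operators of this kind occur in models of surface fluids and surface liquid crystals, see \cite{HP,NNV}.

\subsection{Description of the discretization}

Let $\Gr$ be a piecewise flat triangulation with vertices on $\G$. The discrete surface is the image $\Gh=X_h(\Gr)$ of a continuous piecewise polynomial map of degree $k_g$. The space $\Vh$ consists of the ambient tensor fields on $\Gh$ whose $(d+1)^n$ Cartesian components are parametric Lagrange elements of degree $k_u$. Fields on $\Gh$ and on $\G$ are identified through the closest-point projection $\pi$.

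Let $\nuh$ be a piecewise smooth unit vector field that approximates the normal $\nn$ of $\G$. The projection $\PP_h$ applies $\mathrm{Id}-\nuh\otimes\nuh$ to each of the $n$ tensor indices, and $\QQ_h=\mathrm{Id}-\PP_h$. With the elementwise surface derivative $D_{\Gh}$ and parameters $\alpha\in[0,1]$, $\beta>0$, we set
\begin{align*}
  b_h(v,w)&=(\PP_hv,\PP_hw)_{\Gh},\\
  A_h(v,w)&=(\PP_hD_{\Gh}\PP_hv,\PP_hD_{\Gh}\PP_hw)_{\Gh}+b_h(v,w)+\beta h^{-2\alpha}(\QQ_hv,\QQ_hw)_{\Gh}.
\end{align*}
The discrete solution $u_h\in\Vh$ is defined by
\begin{equation}\label{eq:disc}
  A_h(u_h,v_h)=b_h(f,v_h)\quad\forall v_h\in\Vh .
\end{equation}
The finite eigenvalues of $A_h$ relative to $b_h$ on $\Vh$ are denoted by $\lambda_{h,1}\leq\lambda_{h,2}\leq\dots$.

We consider two choices of $\nuh$. The \emph{isogeometric} one is the normal of $\Gh$. With it, \eqref{eq:disc} is exactly the isogeometric scheme of Hardering and Praetorius \cite{HP}. The \emph{projected} one is a normalized elementwise $L^2$-projection of $\nn$. For $n=0$ no normal enters, and \eqref{eq:disc} is the method of Dziuk \cite{Dz} and Demlow \cite{De}.

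The usual parametrization $X_h$ is the Lagrange interpolant of $\pi$. The distance from $\Gh$ to $\G$ and the geometric error of the scalar method are then of order $k_g+1$ \cite{De}. For vector fields, Hansbo, Larson and Larsson \cite{HLL} obtain optimal energy estimates by using a more accurate normal in the penalty term or a geometry of higher degree. Hardering and Praetorius \cite{HP} treat tensors of any rank. For the isogeometric scheme with $k_u=k_g=k\geq2$ and $\alpha=1/2$ they prove optimal tangential $H^1$- and $L^2$-errors, while the energy error is of order $k-1/2$. Vector eigenproblems are analyzed by Reusken \cite{Re}. None of these estimates goes beyond the order $k_g+1$, whereas a Galerkin method on the exact surface approximates eigenvalues and smooth functionals with order $2k_u$.

\emph{Geometric superconvergence.}
The experiments in \cite{HP} suggest that some geometric errors have order $k_g+2$ when $k_g$ is even. Hardering, Praetorius and Zavalani \cite{HPZ} recently explained this parity effect by a cancellation on suitably structured meshes. Bonito, Demlow and Owen \cite{BDO} found that the geometric error of scalar eigenvalues is governed by weighted integrals of the distance function. With Gauss--Lobatto nodes they reach the order $2k_g$ on curves and quadrilaterals. Their observation is the starting point of our Section~\ref{sec:analysis}. Their choice of nodes has no counterpart on triangles, where the nodes of a continuous element of degree $k\geq2$ never carry a quadrature rule of degree $2k-1$ \cite{He}.

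\emph{Geometric interpolation.}
Since the work of de Boor, H\"ollig and Sabin \cite{BHS} it is known that the freedom of parametrization can raise the approximation order of polynomial curves. For planar curves, Rababah \cite{Ra} obtained an order of about $4k/3$, and the order $2k$ is conjectured, see also \cite{HK}. We borrow his idea of changing only coefficients of high degree, so that the equations stay linear. For surfaces, the results known to us concern single patches \cite{Mo,JKKVZ} or special shapes. We know of no earlier construction of a continuous surface with such orders on an arbitrary triangulation.

\emph{Alternative methods.}
The penalty term can be avoided by tangential elements \cite{DN}, and the approximation of the geometry by working in an exact atlas \cite{TMLB}. Here we keep the penalized Lagrange method and ask how much accuracy a surface of given degree can deliver.

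\subsection{Main results}

We separate the degree $k_g$ of a discrete surface from its \emph{accuracy} $\ell$. Accuracy $\ell$ means that the distance to $\G$ is $O(h^{\ell+1})$ and that $X_h$ keeps the bounds on its derivatives that finite element interpolation requires. The surface is \emph{balanced} if its signed distance, integrated against smooth functions, is $O(h^{2\ell})$. See Definitions~\ref{def:surface} and~\ref{def:balanced}.

\begin{theorem}[Discrete surfaces]\label{thm:main-geo}
On every shape-regular and quasi-uniform family $\Gr$ there are, for small $h$, balanced discrete surfaces of degree $k_g$ and accuracy $\ell$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\G$ is arbitrary, $k_g\geq1$, and $\ell=k_g$;
\item[(b)] no principal curvature of $\G$ vanishes anywhere, $k_g\geq2$, and $\ell=k_g+1$;
\item[(c)] $\G$ belongs to a certain $C^\infty$-open and dense set of hypersurfaces, which depends only on $k_g\geq d^2+4$, and $\ell=k_g+\lfloor(k_g-1-d^2)/3\rfloor$.
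\end{enumerate}
\end{theorem}

The normal $\nuh$ has the order $k_p=\ell$ in the isogeometric case. The projected normal is built from polynomials of degree $\ell$ and has the order $k_p=\ell+1$. For $n=0$ we put $k_p=\ell+1$ and $\alpha=1$. Let
\begin{equation}\label{eq:m}
  m=\min\{k_u,\ \ell,\ k_p-1+\alpha,\ k_p-\alpha\},\qquad\sigma=\lceil m\rceil-1,
\end{equation}
and assume $m>0$. We write $\en{v}^2=A_h(v,v)$ and $\norm{\cdot}_s$ for the norm of $H^s(\G)$. The exact tensor projections are $\PP$ and $\QQ$.

\begin{theorem}[Discretization errors]\label{thm:main-fem}
On a balanced discrete surface of accuracy $\ell$, and for small $h$,
\begin{align}
  \en{u-u_h}+\norm{u-\PP u_h}_1+h^{-\alpha}\norm{\QQ u_h}_0&\lesssim h^m\norm{f}_\sigma,\label{eq:main1}\\
  \norm{u-\PP u_h}_{-s}&\lesssim h^{m+\min\{m,s+1\}}\norm{f}_\sigma,\quad s=0,\dots,\sigma,\label{eq:main2}\\
  |\lambda_j-\lambda_{h,j}|&\leq C_j\,h^{2m},\quad j\geq1.\label{eq:main3}
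\end{align}
In \eqref{eq:main3}, the bound on $h$ may depend on $j$.
\end{theorem}

The two theorems have the following consequences.
\begin{enumerate}
\item Let $\G$ be arbitrary and $k_u=k_g=k$. Eigenvalues and smooth functionals converge with order $2k$ for scalars, and for tensors with the projected normal. The isogeometric scheme with $\alpha=1/2$ reaches the order $2k-1$.
\item In cases (b) and (c), let $k_u\leq\ell-1$ and $\alpha=1$. Then the isogeometric scheme has the orders $k_u$ in the energy norm, $k_u+1$ in the full $L^2$-norm, and $2k_u$ for eigenvalues. These are the orders of a Galerkin method on the exact surface. For scalars, and with the projected normal, they hold for $k_u\leq\ell$.
\item In particular, cubic scalar elements on quadratic patches of a strictly convex surface have the $L^2$-order four and the eigenvalue order six. On a generic surface, the degree $k_g=\frac34k_u+O(1)$ suffices for optimal convergence at every tensor rank.
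\end{enumerate}
Moving the nodes is essential for these results. Theorem~\ref{thm:lower} shows that on the interpolated surface the order $k_g+1$ is attained, for even as well as odd $k_g$.

The constructions are local and are carried out before assembly. They use more information about $\G$ than the nodal values of $\pi$. Nothing is gained for $k_g=1$. Case (c) concerns high degrees, and we do not determine the best possible ratio $\ell/k_g$, see Remark~\ref{rem:limits}. We report no computations.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the notation and describes discrete surfaces as graphs over $\G$. Section~\ref{sec:construction} proves Theorem~\ref{thm:main-geo}, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main-fem}. Section~\ref{sec:lower} contains the lower bound for interpolated surfaces.

\section{Surfaces and tensor fields}\label{sec:prelim}

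Throughout, $h$ is sufficiently small. The constants in $\lesssim$ and $O(\cdot)$ are independent of $h$ and of the data. Unless a norm is named, bounds on functions are pointwise.

\subsection{The smooth surface and the reference mesh}

Let $\rho$ be the signed distance to $\G$. Near $\G$ we set
\[
  \nn=D\rho,\qquad\pi(x)=x-\rho(x)\nn(x),\qquad\W=-D\nn,\qquad H=\operatorname{tr}\W,\qquad P=\mathrm{Id}-\nn\otimes\nn .
\]
Since $\nn\circ\pi=\nn$, Taylor's formula gives
\begin{equation}\label{eq:dist}
  \rho(\pi(y)+v)=\nn(y)\cdot v+O(|v|^2).
\end{equation}

The simplicial surfaces $\Gr$ are conforming, shape-regular and quasi-uniform, their vertices lie on $\G$, and $\pi:\Gr\to\G$ is bijective. The plane of each simplex then makes an angle $O(h)$ with the tangent planes at its vertices. We write $\hat V_h^k$ for the continuous piecewise polynomials of degree $k$ on $\Gr$, scalar or vector-valued, and $I_k$ for Lagrange interpolation at equispaced nodes.

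A family of continuous, piecewise smooth functions on $\Gr$ is called \emph{regular} if its elementwise derivatives of each order are bounded uniformly in $h$. Both $\pi$ and $I_k\pi$ are regular. If $w$ is regular and $a\geq1$ is an integer, then on any element or face
\begin{equation}\label{eq:scaling}
  w=O(h^a)\quad\Longrightarrow\quad D^iw=O(h^{a-i}),\quad 0\leq i\leq a .
\end{equation}
This follows from an inverse estimate for the Taylor polynomial of degree $a-1$.

\subsection{Discrete surfaces}

\begin{definition}\label{def:surface}
Let $\ell\geq1$ be an integer. The family $\Gh=X_h(\Gr)$ is a discrete surface of degree $k_g$ and accuracy $\ell$ if $X_h\in\hat V_h^{k_g}$ is regular and
\[
  X_h-\pi=O(h^2),\qquad\rho\circ X_h=O(h^{\ell+1}).
\]
\end{definition}

For example, $X_h=I_{k_g}\pi$ has the accuracy $k_g$.

\begin{lemma}[Graph representation]\label{lem:graph}
The map $\Psi_h=\pi\circ X_h:\Gr\to\G$ is a homeomorphism. On each element, all derivatives of $\Psi_h$ and of its inverse are bounded uniformly in $h$. Moreover $\Gh=\{x+\varrho_h(x)\nn(x):x\in\G\}$ with a continuous function $\varrho_h$ that satisfies, elementwise,
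\begin{equation}\label{eq:height}
  \nabla^i\varrho_h=O(h^{\ell+1-i}),\quad i=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi_h-\pi$ is regular and $O(h^2)$. By \eqref{eq:scaling} its derivative is $O(h)$. Hence $\Psi_h\circ(\pi|_{\Gr})^{-1}$ differs from the identity of $\G$ by a map with Lipschitz constant $O(h)$. It is therefore injective, and it is surjective by invariance of domain. The chain rule gives the bounds on the derivatives. Finally, set $\varrho_h=\rho\circ X_h\circ\Psi_h^{-1}$ and apply \eqref{eq:scaling} to $\rho\circ X_h$.
\end{proof}

Let $\K$ be the image of the reference triangulation under $\Psi_h$. Seen on $\G$, the Lagrange spaces are $V_h^k=\{\hat v\circ\Psi_h^{-1}:\hat v\in\hat V_h^k\}$. By Lemma~\ref{lem:graph}, the standard interpolation and inverse estimates \cite{Ci} hold for them. This is true for every $k$, including $k>k_g$.

The map $x\mapsto x+\varrho_h\nn$ has the derivative $P-\varrho_h\W+\nn\otimes\nabla\varrho_h$. Thus the metric of $\Gh$ is $g_h=(P-\varrho_h\W)^2+\nabla\varrho_h\otimes\nabla\varrho_h$, and its normal $\nn_h$ is parallel to $\nn-(P-\varrho_h\W)^{-1}\nabla\varrho_h$. Inverses and determinants are taken on the tangent space. For $\mu_h=\sqrt{\det g_h}$ and $M_h=\mu_hg_h^{-1}$ we obtain
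\begin{equation}\label{eq:expansions}
\begin{gathered}
  \mu_h=1-\varrho_hH+O(h^{2\ell}),\qquad M_h=P+\varrho_h(2\W-HP)+O(h^{2\ell}),\\
  \nn_h=\nn-\nabla\varrho_h+O(h^{2\ell}).
\end{gathered}
\end{equation}

\begin{definition}\label{def:balanced}
A discrete surface of accuracy $\ell$ is balanced if
\begin{equation}\label{eq:balanced}
  \Big|\int_\G\varrho_h\varphi\Big|\lesssim h^{\ell+1+s}\norm{\varphi}_{W^{s,1}(\G)}\quad\text{for all }\varphi\text{ and }s=0,\dots,\ell-1 .
\end{equation}
\end{definition}

\subsection{Normals and tensor projections}

The isogeometric normal is $\nuh=\nn_h$. The projected normal is $\nuh=\bar\nn/|\bar\nn|$, where $\bar\nn|_K$ is the $L^2(K)$-projection of $\nn$ onto $V_h^\ell|_K$ for $K\in\K$.

\begin{lemma}\label{lem:normal}
In both cases $\delta_h=\nuh-\nn$ satisfies $|\delta_h|+h|D\delta_h|\lesssim h^{k_p}$ elementwise. If $\Gh$ is balanced, then
\begin{equation}\label{eq:normal-weak}
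  \Big|\int_\G\delta_h\cdot\varphi\Big|\lesssim h^{\ell+1+s}\norm{\varphi}_{W^{s+1,1}(\G)},\quad s=0,\dots,\ell-1 .
\end{equation}
\end{lemma}

\begin{proof}
For $\nn_h$, the pointwise bounds follow from \eqref{eq:height}. To obtain \eqref{eq:normal-weak}, use \eqref{eq:expansions}, integrate by parts, and apply \eqref{eq:balanced} to $\operatorname{div}(P\varphi)$. There are no face terms because $\varrho_h$ is continuous.

For the projected normal, $|\bar\nn-\nn|+h|D(\bar\nn-\nn)|\lesssim h^{\ell+1}$ and $\delta_h=P(\bar\nn-\nn)+O(h^{2\ell+2})$. By orthogonality we may subtract an elementwise polynomial from $P\varphi$, and the Bramble--Hilbert lemma gives \eqref{eq:normal-weak}.
\end{proof}

For fields on $\G$, the symbol $D$ denotes the componentwise surface derivative, taken elementwise where necessary. Projections act on the $n$ tensor indices, and a matrix written to the right of a derivative acts on the derivative index. Thus $\nabla v=\PP Dv$ for tangential $v$.

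Sobolev norms are those of the Cartesian components. For tangential fields they are equivalent to the covariant norms. We write $\norm{\cdot}=\norm{\cdot}_0$ and $\norm{v}_{-s}=\sup_g(v,g)/\norm{g}_s$, where $g$ is tangential. Elliptic regularity for \eqref{eq:cont} reads $\norm{u}_{s+2}\lesssim\norm{f}_s$.

Let $\EE=\PP_h-\PP$, and let $\PP'(\delta)$ be the derivative of the polynomial map $\nn\mapsto\PP$ in the direction $\delta$. By Lemma~\ref{lem:normal},
\begin{equation}\label{eq:E}
  |\EE|+h|D\EE|\lesssim h^{k_p},\qquad\EE=\PP'(\delta_h)+O(h^{2k_p}).
\end{equation}
For tangential tensors $v,w$ we have
\begin{equation}\label{eq:E-tan}
  \QQ_hv=-\EE v,\qquad\langle\EE v,w\rangle=-\langle\QQ_hv,\QQ_hw\rangle=O(h^{2k_p})|v||w| .
\end{equation}

\section{Construction of the discrete surfaces}\label{sec:construction}

We first show that every discrete surface can be balanced, and then construct surfaces whose accuracy exceeds their degree. In this section $k=k_g$.

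\subsection{Balancing}

\begin{lemma}[Matching of moments]\label{lem:moments}
For every $w\in L^\infty(\G)$ there is $\xi\in V_h^1$ with $\norm{\xi}_{L^\infty}\lesssim\norm{w}_{L^\infty}$ and
\[
  \Big|\int_\G(w-\xi)\varphi\Big|\lesssim h^s\norm{w}_{L^\infty}\norm{\varphi}_{W^{s,1}},\quad s=0,\dots,\ell .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\psi\geq0$, $\psi\neq0$, supported in the ball of radius $1/2$ in $\R^d$. Let $L$ be a large constant. Near a vertex $a$ of $\K$ we use the coordinates $\tau=P(a)(x-a)/(Lh)\in T_a\G\cong\R^d$, and we let $B_a\subset\G$ be the coordinate ball $|\tau|<1$. Let $I$ denote nodal interpolation into $V_h^1$. For polynomials $p,q\in\Pol_\ell$ in $\tau$,
\[
  (Lh)^{-d}\int_\G I(\psi p)\,q=\int_{\R^d}\psi pq\,d\tau+O(L^{-1}+Lh)\,|p|\,|q| ,
\]
where $|\cdot|$ is a fixed norm on $\Pol_\ell$. The first term on the right is positive definite. We fix $L$ so large that, for small $h$, the form on the left is uniformly coercive. We also require that $I(\psi p)$ and the hat function $\phi_a$ are supported in $B_a$.

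There is then a unique $p_a\in\Pol_\ell$ for which $v_a=\phi_aw-I(\psi p_a)$ is orthogonal to $\Pol_\ell$, and $|p_a|\lesssim\norm{w}_{L^\infty}$. By the Bramble--Hilbert lemma,
\[
  \Big|\int_\G v_a\varphi\Big|\lesssim h^s\norm{w}_{L^\infty}\norm{\varphi}_{W^{s,1}(B_a)} .
\]
Set $\xi=\sum_aI(\psi p_a)$. Then $w-\xi=\sum_av_a$, and the balls $B_a$ have bounded overlap.
\end{proof}

\begin{theorem}\label{thm:balance}
Every discrete surface of accuracy $\ell$ can be turned into a balanced one of the same degree and accuracy by adding a piecewise linear map of size $O(h^{\ell+1})$ to $X_h$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:moments} to the components of $w=\varrho_h\nn$, and set $X_h'=X_h-\xi\circ\Psi_h$. The added term is piecewise linear and $O(h^{\ell+1})$, so $X_h'$ satisfies Definition~\ref{def:surface}. Let $\varrho_h'$ be its height function.

The new surface consists of the points $x+v(x)$, where $x\in\G$ and $v=w-\xi=O(h^{\ell+1})$. By \eqref{eq:dist},
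\[
  \varrho_h'\big(\pi(x+v(x))\big)=\nn(x)\cdot v(x)+O(h^{2\ell+2}).
\]
Here $\pi(x+v(x))-x=O(h^{\ell+1})$, and $\varrho_h'$ has the Lipschitz constant $O(h^\ell)$. Therefore $\varrho_h'=\nn\cdot v+O(h^{2\ell+1})$. Lemma~\ref{lem:moments} with the test function $\varphi\nn$ gives \eqref{eq:balanced}.
\end{proof}

\subsection{Higher accuracy on strictly convex surfaces}

We look for a parametrization $X_h=I_k\pi+\xi$ with a regular $\xi\in\hat V_h^k$. If $\xi=O(h^j)$ with $2\leq j\leq k+1$, then \eqref{eq:dist} shows
\begin{equation}\label{eq:linear}
  \rho\circ X_h=w[\xi]+O(h^{2j}),\qquad w[\xi]:=\nn\cdot(I_k\pi-\pi+\xi).
\end{equation}
Because $\nn$ varies within an element, $\nn\cdot\xi$ contains terms of degree greater than $k$. We use them to cancel the interpolation error.

For $x\in\G$ define the form
\[
  C_x(t)=\frac{1}{(k+1)!}\,\nn(x)\cdot D^{k+1}\pi(x)[P(x)t,\dots,P(x)t],\quad t\in\R^{d+1}.
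\]
Let $y$ lie in an element with vertex $x$, and let $t=y-x$. Then $t-P(x)t=O(h^2)$, and Taylor expansion of $\pi$ gives
\begin{equation}\label{eq:leading}
  w[0]=I_kC_x-C_x+O(h^{k+2}).
\end{equation}

\begin{theorem}\label{thm:convex}
Let $\W$ be invertible on every tangent space and let $k\geq2$. Then there is a discrete surface of degree $k$ and accuracy $k+1$.
\end{theorem}

\begin{proof}
Set $S_x(t)=-(k+1)^{-1}\W(x)^{-1}\nabla_tC_x(t)$. This is a homogeneous polynomial of degree $k$ with values in $T_x\G$, and it depends smoothly on $x$. By Euler's identity,
\begin{equation}\label{eq:euler}
  \W(x)t\cdot S_x(t)=-C_x(t).
\end{equation}
We define $\xi\in\hat V_h^k$ by its values at the Lagrange nodes $a\in\Gr$,
\[
  \xi(a)=-\big(I_{k-1}[S_{\pi(a)}(\,\cdot-a)]\big)(a).
\]
These values are unambiguous since $I_{k-1}$ produces continuous functions. They are $O(h^k)$, so $\xi$ is regular by inverse estimates. They are tangential at $\pi(a)$, so $w[\xi]$ vanishes at all nodes.

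Consider an element with vertex $x$, and write $S_x$ for $S_x(\,\cdot-x)$. The polynomials $S_x(\,\cdot-x)$ and $S_x(\,\cdot-a)$ differ by an element of $\Pol_{k-1}$, and the coefficients of $S_{\pi(a)}$ and $S_x$ differ by $O(h)$. Comparing nodal values, we find
\[
  \xi=S_x-I_{k-1}S_x+\eta,\qquad\eta\in\Pol_k,\quad\eta=O(h^{k+1}).
\]
Now use $\nn(y)=\nn(x)-\W(x)t+O(h^2)$, $\nn(x)\cdot S_x=0$ and \eqref{eq:euler}. This gives
\[
  \nn\cdot\xi=C_x+\W(x)t\cdot I_{k-1}S_x+\nn(x)\cdot\eta+O(h^{k+2}).
\]
When we add \eqref{eq:leading}, the form $C_x$ cancels. Hence $w[\xi]$ is within $O(h^{k+2})$ of a polynomial of degree $k$. As it vanishes at the nodes, $w[\xi]=O(h^{k+2})$. The claim follows from \eqref{eq:linear} with $j=k$, because $2k\geq k+2$.
\end{proof}

\begin{remark}
For $k=2$ the vertices stay in place. The node over the midpoint of an edge moves by $\frac1{24}\W^{-1}(\nabla_e\W)e$, where $e$ is the tangential part of the edge vector.
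\end{remark}

\subsection{Higher accuracy on generic surfaces}

Let $k\geq d^2+4$ and set
\begin{gather*}
  r=\Big\lfloor\frac{k-1-d^2}{3}\Big\rfloor,\qquad\ell=k+r,\qquad j=k+1-r-d,\\
  \kappa=k-d-1,\qquad\iota=j-d-1 .
\end{gather*}
From $k\geq3r+d^2+1$, $r\geq1$ and $d\leq3$ we get
\begin{equation}\label{eq:numbers}
  2j\geq\ell+1,\qquad\kappa\geq d(r+d-1),\qquad0\leq\iota=\kappa+1-r-d\leq\kappa .
\end{equation}
Let $\Pol_{a,b}$ be the span of the monomials of degrees $a,\dots,b$.

\begin{definition}\label{def:nondeg}
We call $\G$ nondegenerate if for every $x\in\G$ the linear map
\begin{equation}\label{eq:nondeg}
  [\Pol_{\iota,\kappa}]^{d+1}\to\Pol_{\iota,\kappa+r},\qquad S\mapsto\nn(x+t)\cdot S(t)\ \text{ modulo }O(|t|^{\kappa+r+1}),
\end{equation}
between spaces of polynomials in $t\in T_x\G$ is surjective.
\end{definition}

\subsubsection{Correction face by face}

\begin{theorem}\label{thm:faces}
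If $\G$ is nondegenerate, there is a discrete surface of degree $k$ and accuracy $\ell=k+r$.
\end{theorem}

\begin{proof}
\emph{Step 1: surjectivity on faces.}
By compactness, \eqref{eq:nondeg} has a uniformly bounded right inverse. This remains true if $T_x\G$ is replaced by a nearby plane, such as the plane of an element with vertex $x$.

Let $F$ be a face of this element, of dimension $e\in\{1,\dots,d\}$ and with vertex $x$. Every monomial in $\Pol_{j-e-1,\ell-e-1}$ is the product of a monomial of degree $d-e$ and a monomial in $\Pol_{\iota,\kappa+r}$. Multiplying preimages by these monomials and restricting to $F$, we see that
\begin{equation}\label{eq:nondeg-face}
  [\Pol_{j-e-1,k-e-1}]^{d+1}\to\Pol_{j-e-1,\ell-e-1},\qquad S\mapsto\nn(x+t)\cdot S(t)\ \text{ modulo }O(|t|^{\ell-e}),
\end{equation}
has a uniformly bounded right inverse for $t$ parallel to $F$.

\emph{Step 2: the induction.}
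For $e=0,\dots,d$ we construct a regular $\xi_e\in\hat V_h^k$ such that
\[
  \xi_e=O(h^j),\qquad w[\xi_e]=O(h^{\ell+1})\ \text{ on all faces of dimension at most }e .
\]
Then $X_h=I_k\pi+\xi_d$ has the accuracy $\ell$ by \eqref{eq:linear} and \eqref{eq:numbers}. We can take $\xi_0=0$. Suppose that $\xi_{e-1}$ has been found. The function $w=w[\xi_{e-1}]$ is regular and $O(h^j)$. Fix a face $F$ of dimension $e$ and one of its vertices $x$. Coefficients of polynomials refer to the variable $t=y-x$.

\emph{Step 3: division by the bubble function.}
Let $p\in\Pol_\ell(F)$ agree with $w$ at the interior Lagrange nodes of degree $\ell$ and vanish at the nodes on $\partial F$. Since $w$ is regular and $w=O(h^{\ell+1})$ on $\partial F$, we have $p-w=O(h^{\ell+1})$ on $F$. Thus $p$ is also within $O(h^{\ell+1})$ of the Taylor polynomial of degree $\ell$ of $w$. By an inverse estimate, $p$ has bounded coefficients.

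Let $b_F=\prod_a(h\hat\phi_a)$, where $a$ runs through the $e+1$ vertices of $F$ and $\hat\phi_a\in\hat V_h^1$ are the hat functions. As $p$ vanishes on $\partial F$, we can write $p=b_Fp'$ on $F$ with $p'\in\Pol_{\ell-e-1}$.

For polynomials of bounded degree, the norm of a product is comparable to the product of the norms. We use this twice. Each factor $h\hat\phi_a|_F$ has a coefficient vector of length comparable to one, so $p'$ has bounded coefficients. Applied to the maximum norm on the reference simplex, the same fact gives $p'=O(h^{j-e-1})$ on $F$.

\emph{Step 4: the correction.}
Let $S_0$ consist of the terms of degree less than $j-e-1$ in the Taylor expansion of $-p'\nn|_F$ at $x$. By \eqref{eq:scaling}, $S_0(t)=O(h^{j-e-1})$ for $|t|\lesssim h$. The function $p'+\nn\cdot S_0=\nn\cdot(p'\nn+S_0)$ has bounded derivatives and is $O(|t|^{j-e-1})$. By \eqref{eq:nondeg-face} there is $S_1\in[\Pol_{j-e-1,k-e-1}]^{d+1}$ with bounded coefficients and
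\[
  p'+\nn\cdot(S_0+S_1)=O(h^{\ell-e})\quad\text{on }F .
\]
Let $\Pi_F$ be the orthogonal projection of $\R^{d+1}$ onto the directions of $F$, and define
\[
  \xi_F(y)=b_F(y)\,(S_0+S_1)(\Pi_F(y-x)),\quad y\in\Gr .
\]
This function is continuous, piecewise of degree $k$, regular and $O(h^j)$. It is supported in the elements that contain $F$, and it vanishes on every other face of dimension at most $e$. On $F$ we have
\[
  w+\nn\cdot\xi_F=(w-p)+b_F\big(p'+\nn\cdot(S_0+S_1)\big)=O(h^{\ell+1}).
\]
Hence $\xi_e=\xi_{e-1}+\sum_F\xi_F$ has the required properties.
\end{proof}

\subsubsection{Genericity}

The map \eqref{eq:nondeg} has to be surjective at every point of $\G$, including points of vanishing curvature. We show that failure imposes more than $d$ conditions on the jet of the surface.

\begin{theorem}\label{thm:generic}
Among the smooth embeddings of a closed $d$-manifold into $\R^{d+1}$, those with nondegenerate image form an open and dense set.
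\end{theorem}

\begin{proof}
\emph{Step 1: the exceptional jets.}
Write $\G$ near $x$ as the graph of a function $\zeta(y)=O(|y|^2)$ over $T_x\G\cong\R^d$. The point of $\G$ closest to $(t,0)$ is $(y(t),\zeta(y(t)))$, where
\begin{equation}\label{eq:monge}
  y+\zeta(y)\nabla\zeta(y)=t .
\end{equation}
Thus $\nn(x+t)$ equals $(-G(t),1)$ up to a nonvanishing smooth factor, where $G(t)=\nabla\zeta(y(t))$. Multiplication by this factor is an automorphism of the target space of \eqref{eq:nondeg}. So \eqref{eq:nondeg} is surjective if and only if the map
\begin{equation}\label{eq:G}
  (S',S'')\mapsto S''-G\cdot S'\ \text{ modulo }O(|t|^{\kappa+r+1})
\end{equation}
between the same spaces is surjective.

The matrix entries of \eqref{eq:G} are polynomials in the Taylor coefficients of $\zeta$ of degrees $2,\dots,\ell$. Let $\mathcal J$ be the complexified space of these coefficients, and let $Z\subset\mathcal J$ be the algebraic set on which \eqref{eq:G} is not surjective.

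Replacing $\zeta$ by $c^{-1}\zeta(c\,\cdot)$ with $c\in\mathbb C\setminus\{0\}$ replaces $G$ by $G(c\,\cdot)$. Therefore $Z$ is invariant under this action. The group is connected, so each irreducible component of $Z$ is invariant as well. Letting $c\to0$ shows that each component contains $0$.

\emph{Step 2: a subspace without exceptional jets.}
Let $\mathcal F\subset\mathcal J$ be the span of the $d+1$ forms
\[
  y_1^{q+1}+\dots+y_d^{q+1},\qquad q=r,\dots,r+d .
\]
We claim that $Z\cap\mathcal F=\{0\}$. Let $0\neq\zeta\in\mathcal F$, and let $q$ be the smallest index that occurs in $\zeta$. Then $G_i(t)=c\,t_i^q+O(|t|^{q+1})$ with some $c\neq0$.

Consider a monomial of degree $b\in\{\kappa+1,\dots,\kappa+r\}$. By \eqref{eq:numbers} we have $b>d(q-1)$, so the monomial is divisible by some $t_i^q$. The quotient has the deg$b-q$, which lies between $\kappa+1-r-d=\iota$ and $\kappa$. It is thus an admissible choice for $S_i'$, and the monomial lies in the range of \eqref{eq:G} up to terms of higher degree. By descending induction on $b$, the range contains $\Pol_{\kappa+1,\kappa+r}$. The component $S''$ supplies $\Pol_{\iota,\kappa}$, and the claim follows.

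\emph{Step 3: transversality.}
Two irreducible affine varieties in $\mathcal J$ that meet do so in dimension at least the sum of their dimensions minus $\dim\mathcal J$ \cite[Prop.~I.7.1]{Ha}. By Steps~1 and~2, $Z$ has codimension at least $d+1$. Its real points therefore form a finite union of submanifolds of real codimension at least $d+1$. This set is invariant under orthogonal changes of $y$ and under $\zeta\mapsto-\zeta$.

The $\ell$-jet of an immersion is described, locally and diffeomorphically, by the image point, the tangent plane, the jet of the projection onto that plane, and the jet of $\zeta$. The exceptional jets thus form a closed subset of the bundle of immersion jets, and this subset is a countable union of submanifolds of codimension greater than $d$. By Thom's transversality theorem \cite[Ch.~II, Thm.~4.9]{GG}, the maps whose jets are transverse to all of these submanifolds are dense. On a $d$-manifold, transversality means that the submanifolds are missed. Openness follows from compactness.
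\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-geo}]
Start from $I_{k_g}\pi$ in case (a), from Theorem~\ref{thm:convex} in case (b), and from Theorems~\ref{thm:faces} and~\ref{thm:generic} in case (c). Then apply Theorem~\ref{thm:balance}.
\end{proof}

\begin{remark}[Limits of the construction]\label{rem:limits}
Suppose that surfaces of degree $k$ and accuracy $\ell$ exist, and consider elements that shrink to $x\in\G$. By regularity and \eqref{eq:scaling}, a subsequence of their parametrizations converges to a polynomial map $X$ of degree $k$ with $X(t)=x+t+O(|t|^2)$ and $\rho(X(t))=O(|t|^{\ell+1})$ for $t\in T_x\G$.

If $\zeta=y_1^{k+1}$, no such map exists for $\ell>k$. So some hypothesis on $\G$ is needed in cases (b) and (c). In general, the $\ell$-jet of $\zeta$ is a polynomial function of the coefficients of $X$. Counting dimensions gives $\ell\leq((d+1)^{1/d}+o(1))k$ for generic surfaces. For $d=2$, the best asymptotic ratio $\ell/k$ thus lies between $4/3$ and $\sqrt3$.
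\end{remark}

\section{Error analysis}\label{sec:analysis}

Let $\Gh$ be any discrete surface of accuracy $\ell$. It is assumed to be balanced only where we say so. With $\nabla_hv=\PP_hD(\PP_hv)$, the discrete forms can be written on $\G$ as
\begin{align*}
  b_h(v,w)&=(\mu_h\PP_hv,w),\\
  A_h(v,w)&=(\nabla_hv\,M_h,\nabla_hw)+b_h(v,w)+\beta h^{-2\alpha}(\mu_h\QQ_hv,\QQ_hw).
\end{align*}
In particular, $\en{v}$ is equivalent to $\norm{\nabla_hv}+\norm{v}+h^{-\alpha}\norm{\QQ_hv}$, and \eqref{eq:disc} has a unique solution. Since $k_p\leq\ell+1$, both $\mu_h-1$ and $M_h-P$ are $O(h^{k_p})$. For ambient fields $v\in H^1(\G)$ we define
\[
  \norm{v}_\star=\en{v}+h^{1-\alpha}\norm{v}_1 .
\]
The proof of the energy estimate follows the pattern of \cite{HLL,HP}. We include it because our surfaces are not interpolants.

\subsection{Interpolation and inverse estimates}

Differentiating $\PP_h^2=\PP_h$ gives $\PP_h(D\PP_h)=(D\PP_h)\QQ_h$, and likewise for $\PP$. Hence
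\begin{equation}\label{eq:cov}
  \nabla_hv=\PP_hDv+(D\PP_h)\QQ_hv,\qquad\nabla\PP v=\PP Dv+(D\PP)\QQ v .
\end{equation}
By \eqref{eq:E}, $D\PP_h$ is bounded. It follows that $\norm{v}_\star\lesssim\norm{v}_1+h^{-1}\norm{v}$. The Lagrange interpolant $\bm I_hv\in\Vh$ therefore satisfies
\begin{equation}\label{eq:interp}
  \norm{v-\bm I_hv}_\star\lesssim h^{s+1}\norm{v}_{s+2},\quad s=0,\dots,k_u-1 .
\end{equation}

\begin{lemma}\label{lem:inverse}
For $v_h\in\Vh$ we have $\norm{v_h}_\star\lesssim\en{v_h}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\norm{\PP_hDv_h}\lesssim\en{v_h}$. Let $\QQ_K$ be the value of $\QQ_h$ at some point of $K\in\K$, so that $\QQ_h-\QQ_K=O(h)$ on $K$. Inverse estimates for $\QQ_Kv_h$ and $v_h$ give
\[
  \norm{\QQ_hDv_h}_{L^2(K)}\lesssim h^{-1}\norm{\QQ_Kv_h}_{L^2(K)}+\norm{v_h}_{L^2(K)}
  \lesssim h^{-1}\norm{\QQ_hv_h}_{L^2(K)}+\norm{v_h}_{L^2(K)} .
\]
Summation over the elements yields $\norm{v_h}_1\lesssim h^{\alpha-1}\en{v_h}$.
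\end{proof}

\subsection{Geometric errors}

For the solution $u$ of \eqref{eq:cont} we define the residual $R_u(v)=A_h(u,v)-b_h(f,v)$. On tangential fields, its leading part is linear in the geometric errors $\varrho_h$ and $\delta_h$. To write this part down, let $\Theta(\delta)=\PP'(\delta)(D\PP)-(D\PP)\PP'(\delta)$ and
\begin{equation}\label{eq:Lambda}
\begin{aligned}
  \Lambda(\varrho,\delta;u,z)={}&\int_\G\varrho\,\big(\langle\nabla u\,(2\W-HP),\nabla z\rangle-H\langle\Delta u,z\rangle\big)\\
  &+\int_\G\langle\Theta(\delta)u,\nabla z\rangle+\langle\nabla u,\Theta(\delta)z\rangle .
\end{aligned}
\end{equation}
The expression $\Theta(\delta)$ is linear in $\delta$, has smooth coefficients, and contains no derivative of $\delta$.

\begin{lemma}\label{lem:residual}
For ambient fields $v\in H^1(\G)$ and tangential fields $z\in H^1(\G)$,
\begin{align}
  |R_u(v)|&\lesssim h^m\norm{f}\,\norm{v}_\star,\label{eq:res1}\\
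  |R_u(z)-\Lambda(\varrho_h,\delta_h;u,z)|&\lesssim h^{2m}\norm{f}\,\norm{z}_1 .\label{eq:res2}
\end{align}
\end{lemma}

\begin{proof}
Subtracting the two identities in \eqref{eq:cov} gives
\begin{equation}\label{eq:diff}
  \nabla_hv-\nabla\PP v=\EE\,Dv+(D\EE)\QQ_hv-(D\PP)\EE v .
\end{equation}
With \eqref{eq:E} and \eqref{eq:E-tan} this implies
\begin{equation}\label{eq:diff-bound}
  \norm{\nabla_hv-\nabla\PP v}\lesssim h^{k_p-1+\alpha}\norm{v}_\star,\qquad\norm{\nabla_hu-\nabla u}\lesssim h^{k_p}\norm{u}_1 .
\end{equation}
We test \eqref{eq:cont} with $\PP v$ and use $u-f=\Delta u$ to obtain
\begin{equation}\label{eq:res-split}
\begin{aligned}
  R_u(v)={}&\big[(\nabla_hu\,M_h,\nabla_hv)-(\nabla u,\nabla\PP v)\big]\\
  &+\big((\mu_h\PP_h-\PP)\Delta u,v\big)+\beta h^{-2\alpha}(\mu_h\QQ_hu,\QQ_hv).
\end{aligned}
\end{equation}
Up to the factor $\norm{f}\norm{v}_\star$, the three terms are bounded by $h^{k_p-1+\alpha}$, $h^{k_p}$ and $h^{k_p-\alpha}$, respectively. This proves \eqref{eq:res1}.

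Now let $v=z$ be tangential. Differentiating $u=\PP u$ gives $Du=\nabla u+(D\PP)u$. Thus \eqref{eq:diff}, \eqref{eq:E} and \eqref{eq:E-tan} yield
\[
  \nabla_hu=\nabla u+\EE\nabla u+\Theta(\delta_h)u+O(h^{2k_p-1})|u| ,
\]
and the same holds for $z$. The point is that the large factor $D\EE=O(h^{k_p-1})$ only multiplies $\QQ_hu=O(h^{k_p})|u|$.

We insert these expansions and \eqref{eq:expansions} into \eqref{eq:res-split}. By \eqref{eq:E-tan}, the terms $(\EE\nabla u,\nabla z)$, $(\nabla u,\EE\nabla z)$ and $(\EE\Delta u,z)$ are of order $2k_p$. The other terms that are linear in $\varrho_h$ or $\delta_h$ add up to $\Lambda$. All products of two errors are at least of order $2\ell$, and the penalty term is of order $2k_p-2\alpha$. Hence
\[
  |R_u(z)-\Lambda(\varrho_h,\delta_h;u,z)|\lesssim\big(h^{2\ell}+h^{2k_p-1}+h^{2k_p-2\alpha}\big)\norm{u}_2\norm{z}_1 .
\]
Since $2k_p-1=(k_p-1+\alpha)+(k_p-\alpha)\geq2m$, this proves \eqref{eq:res2}.
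\end{proof}

\subsection{Discretization errors}

The error $e_u=u-u_h$ satisfies the perturbed Galerkin orthogonality
\begin{equation}\label{eq:galerkin}
  A_h(e_u,v_h)=R_u(v_h)\quad\forall v_h\in\Vh .
\end{equation}
Note that $\sigma\leq\min\{k_u,\ell\}-1$.

\subsubsection{Estimates in the energy norm}

\begin{theorem}\label{thm:energy}
For $s=0,\dots,\sigma$ we have $\norm{e_u}_\star\lesssim h^{\min\{m,s+1\}}\norm{f}_s$. Moreover, \eqref{eq:main1} holds.
\end{theorem}

\begin{proof}
Let $v_h=\bm I_hu-u_h$. By \eqref{eq:galerkin}, \eqref{eq:interp}, \eqref{eq:res1} and Lemma~\ref{lem:inverse},
\[
  \norm{v_h}_\star^2\lesssim\en{v_h}^2=A_h(\bm I_hu-u,v_h)+R_u(v_h)\lesssim(h^{s+1}+h^m)\norm{f}_s\norm{v_h}_\star .
\]
The triangle inequality gives the first claim. By \eqref{eq:diff-bound} and \eqref{eq:E},
\[
  \norm{\PP e_u}_1\lesssim\norm{e_u}_\star,\qquad\norm{\QQ e_u}\lesssim\norm{\QQ_he_u}+h^{k_p}\norm{e_u}\lesssim h^\alpha\en{e_u}.
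\]
The choice $s=\sigma$ now proves \eqref{eq:main1}.
\end{proof}

\subsubsection{Estimates in the $L^2$-norm and in negative norms}

\begin{theorem}\label{thm:dual}
Let $s\in\{0,\dots,\sigma\}$, and let $z$ solve \eqref{eq:cont} with tangential data $g$. Then
\begin{equation}\label{eq:dual}
  \big|(u-u_h,g)-\Lambda(\varrho_h,\delta_h;u,z)\big|\lesssim h^{m+\min\{m,s+1\}}\norm{f}_\sigma\norm{g}_s .
\end{equation}
If $\Gh$ is balanced, then \eqref{eq:main2} holds.
\end{theorem}

\begin{proof}
Let $z_h$ be the discrete solution for $g$, and let $e_z=z-z_h$. The definition of $R_z$ and \eqref{eq:galerkin} with $v_h=z_h$ give
\[
  b_h(g,e_u)=A_h(z,e_u)-R_z(e_u)=R_u(z)+A_h(e_u,e_z)-R_u(e_z)-R_z(e_u).
\]
By Theorem~\ref{thm:energy} and \eqref{eq:res1}, the last three terms are bounded by the right-hand side of \eqref{eq:dual}. The same is true for
\begin{equation}\label{eq:mass-e}
  |b_h(g,e_u)-(g,e_u)|\lesssim h^{k_p}\norm{g}\,\norm{e_u}.
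\end{equation}
Together with \eqref{eq:res2}, this proves \eqref{eq:dual}.

In \eqref{eq:Lambda}, the coefficient of $\varrho$ belongs to $W^{s,1}$ and the coefficient of $\delta$ belongs to $W^{s+1,1}$. Both norms are bounded by a multiple of $\norm{u}_{s+2}\norm{z}_{s+2}$. On a balanced surface, \eqref{eq:balanced} and \eqref{eq:normal-weak} therefore give
\[
  |\Lambda(\varrho_h,\delta_h;u,z)|\lesssim h^{\ell+1+s}\norm{f}_s\norm{g}_s .
\]
Since $\ell\geq m$, we obtain \eqref{eq:main2}.
\end{proof}

\subsubsection{Estimates for the eigenvalues}

We adapt the usual perturbation argument \cite{BO} to the semidefinite form $b_h$. Multiple eigenvalues are allowed.

\begin{theorem}\label{thm:eigen}
If $\Gh$ is balanced, then \eqref{eq:main3} holds.
\end{theorem}

\begin{proof}
On the space $\mathcal H$ of tangential $L^2$-fields, let $Tf=u$ and $T_hf=u_h$. Define the symmetric form $J_h(f,g)=b_h(T_hf,g)=A_h(T_hf,T_hg)$.

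By \eqref{eq:E}, $\PP_h$ maps the range of $\PP$ isomorphically onto the range of $\PP_h$ at each point. Hence $b_h$ is an inner product on $\mathcal H$. Moreover, the relation $\PP_hf=\PP_hv_h$ matches the discrete eigenfunctions $v_h$ with the eigenfunctions $f$ of $J_h$ relative to $b_h$ that have a nonzero eigenvalue. These eigenvalues are the numbers $1/\lambda_{h,j}$.

Let $B$ be one of the forms $J_h(f,g)-(Tf,g)$ and $b_h(f,g)-(f,g)$. Then
\begin{equation}\label{eq:three}
\begin{gathered}
  |B(f,g)|\lesssim h^{\min\{m,1\}}\norm{f}\,\norm{g},\qquad|B(f,g)|\lesssim h^m\norm{f}_\sigma\norm{g},\\
  |B(f,g)|\lesssim h^{2m}\norm{f}_\sigma\norm{g}_\sigma .
\end{gathered}
\end{equation}
For the second form this follows from \eqref{eq:expansions}, \eqref{eq:E-tan} and \eqref{eq:balanced}. The first form equals $b_h(u,g)-(u,g)-b_h(e_u,g)$, so we use in addition Theorem~\ref{thm:energy}, \eqref{eq:main2} and \eqref{eq:mass-e}.

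Fix $j$, and put $\tau=1/\lambda_j$ and $\tau_h=1/\lambda_{h,j}$. The first bound in \eqref{eq:three} and the min--max principle show that $\tau_h\to\tau$. Let $f_h\in\mathcal H$ satisfy $\norm{f_h}=1$ and $J_h(f_h,\cdot)=\tau_hb_h(f_h,\cdot)$. Then
\[
  ((T-\tau_h)f_h,g)=B_h(f_h,g)\quad\forall g\in\mathcal H
\]
with a symmetric form $B_h$ that obeys \eqref{eq:three}.

Write $f_h=f+w$, where $f$ lies in the eigenspace of $T$ for $\tau$ and $w$ is orthogonal to it. This eigenspace is finite-dimensional and consists of smooth fields, so $\norm{f}_\sigma\lesssim1$. As $\tau$ is isolated, the choice $g=(T-\tau_h)w$ gives
\[
  \norm{w}\lesssim\norm{(T-\tau_h)w}\lesssim h^m+h^{\min\{m,1\}}\norm{w}.
\]
Thus $\norm{w}\lesssim h^m$ and $\norm{f}\to1$. The choice $g=f$ finally yields
\[
  |\tau-\tau_h|\,\norm{f}^2\leq|B_h(f,f)|+|B_h(f,w)|\lesssim h^{2m}.\qedhere
\]
\end{proof}

Theorems~\ref{thm:energy}, \ref{thm:dual} and~\ref{thm:eigen} together prove Theorem~\ref{thm:main-fem}.

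\section{Comparison with the interpolated surface}\label{sec:lower}

The expansion \eqref{eq:dual} also gives a lower bound. It shows that the gain for even degrees observed in \cite{HP} does not hold on general meshes, so that an assumption on the mesh as in \cite{HPZ} is necessary.

\begin{theorem}\label{thm:lower}
Let $d=2$, $k_u=k_g=k$ and $X_h=I_k\pi$. Suppose that either $n=0$ and $k\geq2$, or that $n\geq1$, $k\geq3$ and the isogeometric scheme with $\alpha=1/2$ is used. Then there are a smooth surface, a shape-regular and quasi-uniform family $\Gr$, and smooth tangential fields $f,g$ such that $h^{-k-1}(u-u_h,g)$ has a nonzero limit.
\end{theorem}

\begin{proof}
\emph{Step 1: a periodic mesh without cancellation.}
Let $C(y)=y_1^{k+1}$. On the triangle with vertices $(0,0)$, $(k,0)$ and $(k,k)$ we have $C-I_kC=\omega(y_1)$ with $\omega(t)=t(t-1)\cdots(t-k)$. The integral of this function over the triangle is $\int_0^kt\,\omega(t)\,dt$.

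For even $k$ this number is the error constant of the closed Newton--Cotes rule, up to normalization. For odd $k$ it equals $\frac k2\int_0^k\omega$ by symmetry, which is a multiple of the corresponding error constant. Both constants are nonzero \cite[Ch.~7]{IK}. Let $T$ be a scaled and translated copy of the triangle in the interior of the unit square. Then $\int_T(C-I_kC)\neq0$.

Attach to each side of $T$ a thin triangle of area at most $\varepsilon$. Triangulate the rest of the square periodically with diameters at most $\varepsilon$, which may create nodes on the outer sides of the thin triangles. Then subdivide each thin triangle by joining its boundary nodes to an interior point. The result is a conforming periodic triangulation $\mathcal T$ that contains $T$.

On any triangle $T'$ we have $|C-I_kC|\lesssim\operatorname{diam}(T')^{k+1}$, independently of its shape. So the triangles other than $T$ contribute $O(\varepsilon)$ to
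\[
  \mathcal M(C):=\int_{(0,1)^2}(I_kC-C).
\]
We fix $\varepsilon$ such that $\mathcal M(C)\neq0$. For every form of degree $k+1$, the integrand in the definition of $\mathcal M$ is periodic.

\emph{Step 2: the surface.}
Let $\G=\chi(\R^2/\mathbb Z^2)$ be an embedded torus. For $1/h\in\mathbb N$, let $\Gr$ be the image of the piecewise linear interpolant of $\chi$ on $h\mathcal T$. By \eqref{eq:linear}, \eqref{eq:leading} and periodic averaging, $h^{-k-1}\varrho_h$ converges weakly-$*$ in $L^\infty(\G)$ to the smooth function $\bar\varrho$ given by
\[
  \bar\varrho(\chi(y))=\mathcal M\big(C_{\chi(y)}\circ D\chi(y)\big).
\]
By \eqref{eq:monge}, $C_x$ is the Taylor term of degree $k+1$ of $\zeta$ plus an expression in the terms of lower degree. Since $k\geq2$, we can prescribe $\W(x)$ and $C_x$ independently at one point. We can thus choose $\chi$ such that $\bar\varrho\,\W$ does not vanish identically.

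\emph{Step 3: the error.}
In both cases of the theorem we have $2m>k+1$. For smooth $f$ and $g$, the estimate \eqref{eq:dual} with $s=\sigma$ and \eqref{eq:expansions} give
\[
  h^{-k-1}(u-u_h,g)\to\Lambda(\bar\varrho,-\nabla\bar\varrho;u,z).
\]
Integrating by parts in \eqref{eq:Lambda}, we write the limit as $(\mathcal Lu,z)$. The differential operator $\mathcal L$ has the principal part $-2\bar\varrho\,\W:\nabla^2$, so it is not zero. Choose smooth tangential fields $u,z$ with $(\mathcal Lu,z)\neq0$, and set $f=u-\Delta u$ and $g=z-\Delta z$.
\end{proof}

\end{document}
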